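\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\gp}{\boldsymbol{\gamma}\cdot{\bf p}}
\newcommand{\D}{{\sf D}}

\begin{document}

\title{Dispersion representation of the Dirac propagators on expanding FLRW spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The propagators of massive Dirac fermions on spatially flat
Friedmann-Lema\^itre-Robertson-Walker (FLRW) spacetimes are studied as
functions of a complex momentum. The integral representation proposed for them
by Cot\u aescu is shown to fail for every non-zero mass, every scale factor and
every choice of normalized modes. The principal result is an exact replacement,
valid on any expanding universe without assumptions on the growth, asymptotics
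or analyticity of the scale factor. The in-out Feynman propagator is the sum of
an integral over real momenta, with the flat massless kernel and a weight
between $1$ and $\sqrt2$, and an integral over imaginary momenta with an
explicit non-negative density. Both integrands are factorized in the two times
and free of step functions. The other propagators follow by adding a factorized
on-shell term. A second representation is derived for arbitrary bounded scale
factors, so that all spatially flat FLRW spacetimes obeying the null energy
condition are covered globally. The weights are given in closed form for the
Minkowski, de Sitter and Milne-type spacetimes.

Pacs: 04.62.+v
\end{abstract}

\section{Introduction}

In perturbation theory on a cosmological background, the step functions of the
Feynman propagators tie together the time integrals of different vertices. In
flat spacetime they are removed by a Fourier transform. On FLRW spacetimes the
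fermion propagators are known in closed form only in special cases, such as the
de Sitter one \cite{CR,KP}, and these expressions still contain the time
ordering.

Cot\u aescu proposed a remedy, first on the de Sitter expanding universe
\cite{CdS} and then on every spatially flat FLRW spacetime \cite{C}. His formula
is an integral over an auxiliary real momentum $s$. The geometry enters through
two modulation functions of momentum $s$, one at each end of the line, while the
physical momentum ${\bf p}$ occurs only in the kernel of the flat massless
theory. This last feature would not be obtained by simply writing the step
function as a Fourier integral. The derivation, however, closes a contour in the
$s$-plane and so presupposes an analyticity that was not established. For
massive scalars on de Sitter space, Werth \cite{W} has since stressed that a
branch cut obstructs this operation.

Later work has mostly used other variables. Spectral integrals over the mass
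were introduced for de Sitter scalars by Melville and Pimentel \cite{MP} and
developed in Refs.~\cite{W,GW}. Spinors are treated by spectral methods in
Refs.~\cite{Sch,Aoki}, and a Laplace-space method is given in Ref.~\cite{BPR}.
These constructions use the de Sitter symmetry or the corresponding Bessel modes.
For general scale factors, Derezi\'nski and Ga\ss\ \cite{DG} relate the in-out
Klein-Gordon propagator to the resolvent of a one-dimensional Schr\"odinger
operator; see also Ref.~\cite{Der}. We know of no correct representation of the
type sought in Ref.~\cite{C} for massive fermions and a general scale factor.

Our objective is to provide one. We first prove that for $m>0$ the integral of
Ref.~\cite{C} is never a Green function (Theorem \ref{T1}). Our main result,
Theorem \ref{T2}, is an exact representation with the same flat kernel on every
expanding universe. It holds for all times at once, also when the scale factor
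vanishes in the past or diverges in the future. Theorem \ref{T3} deals with
bounded scale factors which need not be monotonic.

With the momentum as spectral parameter, the mode equation is the
non-self-adjoint Zakharov-Shabat problem \cite{ZS,AKNS}, and we borrow several
ideas from its theory. That the shape of the potential can exclude complex
eigenvalues is due to Klaus and Shaw \cite{KS} (see Ref.~\cite{BL} for non-zero
backgrounds), and one of our two monotone forms is a version of their argument.
A continuous spectrum formed by the real axis and an imaginary segment is known
for potentials which approach finite limits sufficiently fast \cite{DPMV}.
Theorem \ref{T3} adapts the contour form of the completeness relation of
Ref.~\cite{AKNS}. What Theorem \ref{T2} needs in addition is a bound on the Green
function which is uniform up to both axes and holds for arbitrary, possibly
unbounded, monotonic potentials.

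In the second section we construct the in and out modes of complex momentum. The
third one contains the propagators and the uniform bound. The three theorems are
stated and proved in the fourth section. The fifth is devoted to the examples
considered in Ref.~\cite{C}, and we end with some concluding remarks.

\section{The free Dirac field}

We use the conformal chart $ds^2=a(\eta)^2(d\eta^2-d{\bf x}\cdot d{\bf x})$, with
$a$ smooth and positive on a finite or infinite interval $(\eta_-,\eta_+)$. A dot
stands for $\partial_\eta$. The mass is $m>0$, and we denote $M=ma$ and
$p=|{\bf p}|>0$.

In the diagonal tetrad gauge, the spinor $a^{-3/2}e^{i{\bf p}\cdot{\bf x}}w(\eta)$
solves the Dirac equation when $i\dot w=(M\gamma^0+\gamma^0\gp)w$. The matrices
$\gamma^0$ and $\gamma^0\gp/p$ anticommute and have unit square. On each helicity
subspace we may therefore identify
\begin{equation}\label{dict}
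\gamma^0\leftrightarrow\sigma_3\,,\qquad \gamma^0\gp\leftrightarrow p\,\sigma_1\,.
\end{equation}
Replacing $p$ by a complex number $s$, we obtain the system of the modulation
functions of Ref.~\cite{C},
\begin{equation}\label{sys}
i\dot w=H_sw\,,\qquad H_s=M\sigma_3+s\,\sigma_1\,,\qquad w=(w^+,w^-)^T\,.
\end{equation}
Its evolution matrix $U_s(\eta,\eta')$ is entire in $s$ and satisfies
\begin{equation}\label{sym}
U_{-s}=\sigma_3U_s\sigma_3\,,\qquad U_{s^*}(\eta,\eta')=U_s(\eta',\eta)^\dagger\,.
\end{equation}
Every solution obeys
\begin{equation}\label{norm}
\partial_\eta|w|^2=2\im s\;w^\dagger\sigma_1w\,.
\end{equation}

For a column $w$ we define the row $\tilde w=(-w^-,w^+)$. Then
$\tilde wz=\det(w,z)$ is constant for any two solutions. We write $\hat w=w/|w|$
and $e_\pm=(1,\pm1)^T/\sqrt2$. We also use the diagonal matrix
\[
\D(w)=\pi_+w^++\pi_-w^-\,,\qquad \pi_\pm=\tfrac12(1\pm\gamma^0)\,.
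\]
Since $wz^T=\D(w)(1+\sigma_1)\D(z)$, we have
\begin{equation}\label{id}
\frac{wz^T}{s-p}+\frac{\sigma_3wz^T\sigma_3}{s+p}
=2\,\D(w)\,\frac{s+p\sigma_1}{s^2-p^2}\,\D(z)\,,
\end{equation}
where $(s+p\sigma_1)\sigma_3\leftrightarrow\gamma^0s-\gp$.

We call the universe {\em expanding} if $\dot a\ge0$ and $a$ is not constant. This
is assumed in the rest of this section and in Sections \ref{S32} and \ref{S42}.
The limits $M_\pm$ of $M$ at $\eta_\pm$ then exist, with
$0\le M_-<M_+\le\infty$. Let
\[
Q=\{\re s>0,\ \im s<0\}\,,\qquad Q_*=\overline Q\setminus\{0,-iM_-,-iM_+\}\,.
\]
For $s\in\overline Q$ and $M^2+s^2\neq0$, the eigenvalues of $H_s$ are $\pm E$,
with $E=\sqrt{M^2+s^2}$, and the eigenvectors are
\begin{equation}\label{vpm}
v_+=\frac{(M+E,\ s)^T}{\sqrt{2E(E+M)}}\,,\qquad
v_-=\frac{(-s,\ M+E)^T}{\sqrt{2E(E+M)}}\,.
\end{equation}
All the roots are taken in $\overline Q$. These vectors satisfy
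$\dot v_\pm=\pm\lambda v_\mp$ with $\lambda=-s\dot M/(2E^2)$. For a solution
$w=Av_++Bv_-$, the ratios $r=B/A$ and $\ell=A/B$ obey
\begin{equation}\label{ric}
\dot r=2iEr-\lambda(1+r^2)\,,\qquad \dot\ell=-2iE\ell+\lambda(1+\ell^2)\,.
\end{equation}
Because $\re(iE)\ge0$, we have $-\partial_\eta|r|\le|\lambda|(1+|r|^2)$ and
$\partial_\eta|\ell|\le|\lambda|(1+|\ell|^2)$. Define
\[
V(\eta_1,\eta_2)=\int_{\eta_1}^{\eta_2}|\lambda|\,d\eta
=\frac12\int_{M(\eta_1)}^{M(\eta_2)}\frac{|s|\,dM}{|M^2+s^2|}\,.
\]
As long as $V<\pi/2$, it follows that
\begin{equation}\label{atan}
\begin{aligned}
r(\eta_2)=0\ &\Longrightarrow\ \arctan|r(\eta_1)|\le V(\eta_1,\eta_2)\,,\\
\ell(\eta_1)=0\ &\Longrightarrow\ \arctan|\ell(\eta_2)|\le V(\eta_1,\eta_2)\,.
\end{aligned}
\end{equation}
The next statement is of Levinson type \cite{CL}.

\begin{lemma}\label{L1}
For $s\in Q_*$ there are non-zero solutions $g_s$ and $f_s$, unique up to
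constant factors, such that $r\to0$ for $g_s$ as $\eta\to\eta_+$ and $\ell\to0$
for $f_s$ as $\eta\to\eta_-$. The complex lines spanned by them are continuous on
$Q_*$ and holomorphic in $Q$. They are the limits of the lines spanned by the
solutions $g^{(\eta_1)}$ and $f^{(\eta_1)}$ equal at the time $\eta_1$ to $v_+$
and $v_-$, when $\eta_1\to\eta_+$ and $\eta_1\to\eta_-$ respectively.
\end{lemma}

\begin{proof}
For $s$ near a given point of $Q_*$, the quantity $V(\eta,\eta_+)$ tends uniformly
to zero as $\eta\to\eta_+$. Fix $\eta_0$ with $V(\eta_0,\eta_+)<\pi/4$. By
(\ref{atan}), each $g^{(\eta_1)}$ has $|r|<1$ on $[\eta_0,\eta_1]$.

The difference $d$ of two solutions of (\ref{ric}) with $|r|\le1$ satisfies
$-\partial_\eta|d|\le2|\lambda||d|$. Hence $|d(\eta_0)|\le e^{\pi/2}|d(\eta_1)|$.
For $g^{(\eta_1)}$ and $g^{(\eta_2)}$ with $\eta_2>\eta_1$ we have
$|d(\eta_1)|\le\tan V(\eta_1,\eta_+)$. Thus $r(\eta_0)$ converges uniformly in $s$,
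which gives continuity and holomorphy. The limit satisfies
$\arctan|r(\eta)|\le V(\eta,\eta_+)$, and the same estimate for $d$ gives
uniqueness. The proof for $f_s$ uses $\ell$ instead of $r$.
\end{proof}

For $s=p>0$, $g_p$ is the out mode of positive frequency and $f_p$ is the in mode
of negative frequency. No formula of Sections 3 and \ref{S42} depends on their
normalization.

\section{Propagators}

\subsection{Green functions}

We write any propagator as
\begin{equation}\label{FT}
S(x,x')=[a(\eta)a(\eta')]^{-\frac32}\int\frac{d^3p}{(2\pi)^3}\,
e^{i{\bf p}\cdot({\bf x}-{\bf x}')}\,\hat S({\bf p};\eta,\eta')\,,
\qquad \hat S=G\gamma^0\,.
\end{equation}
With the identification (\ref{dict}), the Green equation becomes
$(i\partial_\eta-H_p)G=\delta(\eta-\eta')$. The solutions of interest are
\begin{equation}\label{GPi}
G_\Pi(\eta,\eta')=-iU_p(\eta,\eta')\,[\Pi(\eta')-\theta(\eta'-\eta)]\,,
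\end{equation}
where $\Pi(\eta)=U_p(\eta,\eta_0)\Pi(\eta_0)U_p(\eta_0,\eta)$.

The choices $\Pi=1$ and $\Pi=0$ give the retarded and advanced propagators. The
choice $\Pi=u_pu_p^\dagger$ gives the Feynman propagator of the vacuum with
normalized modulation functions $u_p$. A general translation invariant quasi-free
state corresponds to a $4\times4$ matrix $0\le\Pi\le1$. Any two of these
propagators differ by the on-shell term
\begin{equation}\label{diff}
G_\Pi-G_{\Pi'}=-iU_p(\eta,\eta_0)\,[\Pi-\Pi'](\eta_0)\,U_p(\eta',\eta_0)^\dagger\,,
\end{equation}
which is factorized and contains no step function. It is therefore enough to
represent one of them.

\subsection{The in-out propagator}\label{S32}

Whenever $\Delta_s=\det(f_s,g_s)\ne0$, we define
\begin{equation}\label{P}
P_s=\frac{g_s\tilde f_s}{\Delta_s}\,,\qquad
G_s(\eta,\eta')=-iU_s(\eta,\eta')\,[P_s(\eta')-\theta(\eta'-\eta)]\,.
\end{equation}
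Here $P_s$ projects onto $g_s$ along $f_s$, and
\[
1-P_s=-f_s\tilde g_s/\Delta_s\,,\qquad \|P_s\|=1/|\det(\hat f_s,\hat g_s)|\,.
\]
The function $G_p$ is an out mode of positive frequency for $\eta>\eta'$ and an in
mode of negative frequency for $\eta<\eta'$. These are the boundary conditions of
$-i\langle{\rm out}|T\psi\bar\psi|{\rm in}\rangle/\langle{\rm out}|{\rm in}\rangle$,
taken mode by mode (cf.\ Refs.~\cite{DG,Der}). We denote
$\hat S_{\rm io}=G_p\gamma^0$.

The first point is that $\Delta_s$ never vanishes.

\begin{lemma}\label{L2}
For all $s\in Q_*$ we have $\Delta_s\ne0$. If $\dot M(\eta_1)>0$, then
$\|P_s(\eta_1)\|\le C(1+|s|)^2$ with $C$ independent of $s$.
\end{lemma}

\begin{proof}
Let $\phi=w^++w^-$ and $\chi=w^+-w^-$, so that
\begin{equation}\label{chiral}
i\dot\phi=s\phi+M\chi\,,\qquad i\dot\chi=M\phi-s\chi\,.
\end{equation}
Let $n(w)=|w^+|^2-|w^-|^2=\re(\phi^*\chi)$, and consider the Hermitian forms
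\[
q_1(w)=M|w^-|^2-\re\big(s\,w^{-*}w^+\big)\,,\qquad
q_2(w)=n(w)+\frac{\re s}{M}\,|\phi|^2\,.
\]
On solutions we have $q_1=\im(w^{-*}\dot w^-)$ and
$\ddot w^-=(i\dot M-M^2-s^2)w^-$. Moreover, (\ref{chiral}) gives
\begin{equation}\label{ndot}
\dot n=-2\re s\,\im(\phi^*\chi)\,,\qquad
\partial_\eta|\phi|^2=2M\im(\phi^*\chi)+2\im s\,|\phi|^2\,.
\end{equation}
Consequently, for $s\in\overline Q$,
\begin{equation}\label{mono}
\dot q_1=(\dot M-\im s^2)|w^-|^2\ge0\,,\qquad
\dot q_2=\re s\Big(\frac{2\im s}{M}-\frac{\dot M}{M^2}\Big)|\phi|^2\le0\,.
\end{equation}

On the eigenvectors, $q_1(v_\pm)=\mp\re E\,|v_\pm^-|^2$. We also have
$q_2(v_-)\le0$. Indeed, for constant $M$ the solution $e^{iE\eta}v_-$ has
$\dot q_2=2|\im E|\,q_2$, which must be non-positive by (\ref{mono}). This proves
the claim for $s\in Q$, and continuity extends it to the boundary.

Applying (\ref{mono}) to the approximating solutions of Lemma \ref{L1} and passing
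to the limit, we find that at all times
\[
q_1(g_s)\le0\,,\qquad q_1(f_s)\ge0\,,\qquad q_2(f_s)\le0\,.
\]
The last inequality implies $|f_s^-|^2\ge\frac12|f_s|^2$.

Now choose $\delta,c>0$ such that $\dot M\ge c$ on $[\eta_1-\delta,\eta_1]$. By
(\ref{mono}) and (\ref{norm}),
\[
q_1(f_s(\eta_1))\ge\frac c2\int_{\eta_1-\delta}^{\eta_1}|f_s|^2d\eta
\ge\frac c2|f_s(\eta_1)|^2\int_0^\delta e^{-2|s|x}dx
\ge\frac{c'|f_s(\eta_1)|^2}{1+|s|}\,.
\]
The matrix $\hat f\hat f^\dagger-\hat g\hat g^\dagger$ has the eigenvalues
$\pm|\det(\hat f,\hat g)|$, and the form $q_1$ has norm at most $M+|s|$. At the
time $\eta_1$ we thus obtain
\[
\frac{c'}{1+|s|}\le q_1(\hat f_s)-q_1(\hat g_s)
\le2(M+|s|)\,|\det(\hat f_s,\hat g_s)|\,.
\]
Such a time exists because $a$ is not constant.
\end{proof}

Hence $G_s$ is holomorphic in $Q$ and continuous on $Q_*$. The next lemma is the
estimate on which the representation rests.

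\begin{lemma}\label{L3}
For $s>0$ we have $\|P_s\|\le\sqrt2$. For every compact interval $T$ of times
there is a constant $C$ such that, for all $s\in Q_*$ and $\eta,\eta'\in T$,
\begin{equation}\label{bound}
\|P_s(\eta)\|\le C\,,\qquad
\|G_s(\eta,\eta')\|\le C\,e^{-\frac12|\im s|\,|\eta-\eta'|}\,.
\end{equation}
\end{lemma}

\begin{proof}
For $s>0$ the vectors $v_\pm$ are orthonormal, and
\[
V(\eta_-,\eta_+)=\tfrac12\big[\arctan(M_+/s)-\arctan(M_-/s)\big]\le\pi/4\,.
\]
Let $r$ belong to $g_s$ and $\ell$ to $f_s$. Then (\ref{atan}) gives
\[
|\det(\hat f_s,\hat g_s)|=\frac{|1-r\ell|}{\sqrt{(1+|r|^2)(1+|\ell|^2)}}
\ge\cos\big(\arctan|r|+\arctan|\ell|\big)\ge\frac1{\sqrt2}\,.
\]

On bounded subsets of $Q_*$, the estimates (\ref{bound}) follow from Lemma
\ref{L2} by evolving with $U_s$. To treat large $|s|$, fix $\eta_1>\max T$, with
$\dot M(\eta_1)>0$ if such a time exists.

Since $M$ is bounded on $(\eta_-,\eta_1]$, we have $V(\eta_-,\eta_1)=O(1/|s|)$.
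On this interval the lines of $v_\pm$ lie within $O(1/|s|)$ of those of $e_\pm$,
uniformly in $\overline Q$. By (\ref{atan}), the lines of $g^{(\eta_1)}$ and $f_s$
also lie within $O(1/|s|)$ of those of $e_+$ and $e_-$. There are two
consequences for large $|s|$. First, the projector $P^{(1)}_s$ onto
$g^{(\eta_1)}$ along $f_s$ is bounded on $(\eta_-,\eta_1]$. Second,
$\hat f_s^\dagger\sigma_1\hat f_s\le-\frac12$, so that (\ref{norm}) gives
\begin{equation}\label{growth}
|f_s(\eta)|\le e^{-\frac12|\im s|(\eta'-\eta)}\,|f_s(\eta')|\,,\qquad
\eta\le\eta'\le\eta_1\,.
\end{equation}

If $\dot M$ vanishes at all times later than $T$, then $P_s=P_s^{(1)}$. Otherwise
we use that the two projectors have the same kernel, so that
$P_s-P_s^{(1)}=c_sf_s\tilde f_s$ with $c_s$ independent of time. From Lemma
\ref{L2} and (\ref{growth}) we get, for $\eta\in T$,
\[
\|(P_s-P_s^{(1)})(\eta)\|
=\|(P_s-P_s^{(1)})(\eta_1)\|\,\frac{|f_s(\eta)|^2}{|f_s(\eta_1)|^2}
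\le C|s|^2e^{-|\im s|(\eta_1-\eta)}\,.
\]
In both cases $P_s(\eta)$ grows at most polynomially in $Q$. It is bounded near
the three exceptional boundary points, and it is bounded on both edges uniformly
in $\eta\in T$. The Phragm\'en-Lindel\"of principle for a quadrant \cite{Tit}
gives the first estimate (\ref{bound}).

The second one follows from (\ref{growth}) and the identity
\[
\|G_s(\eta,\eta')\|=\|P_s(\eta_>)\|\,|f_s(\eta_<)|/|f_s(\eta_>)|\,,
\]
where $\eta_>$ and $\eta_<$ are the later and the earlier of the two times.
\end{proof}

For imaginary momenta, $s=-i\kappa$, the form $n$ is conserved by (\ref{ndot}). We
can thus define the time-independent densities
\begin{equation}\label{rho}
\varrho_f(\kappa)=\frac{n(g_{-i\kappa})}{|\Delta_{-i\kappa}|^2}\,,\qquad
\varrho_g(\kappa)=-\frac{n(f_{-i\kappa})}{|\Delta_{-i\kappa}|^2}\,.
\end{equation}

\begin{lemma}\label{L4}
Let $\kappa>0$ and $\kappa\ne M_\pm$. The density $\varrho_f$ is positive for
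$\kappa<M_+$ and zero for $\kappa>M_+$. The density $\varrho_g$ is positive for
$\kappa<M_-$ and zero for $\kappa>M_-$. For $h=f,g$ and $\eta,\eta'\in T$,
\[
\varrho_h(\kappa)\,|h_{-i\kappa}(\eta)|\,|h_{-i\kappa}(\eta')|\le Ce^{-c\kappa}\,,
\]
with constants $C,c>0$ depending on $T$.
\end{lemma}

\begin{proof}
At a time when $M>\kappa$, Eq.~(\ref{vpm}) gives $n(Av_++Bv_-)=|A|^2-|B|^2$. At a
time when $M<\kappa$ we have $|M+E|=\kappa$, and hence $n(v_\pm)=0$. Evaluating the
conserved form near $\eta_+$ for $g$ and near $\eta_-$ for $f$, and using Lemma
\ref{L1}, we obtain the stated signs.

Next, $\varrho_h|h(\eta)|^2\le\|P_{-i\kappa}(\eta)\|^2$, which is bounded on
$T$ and at $\eta_1$ by Lemma \ref{L3}. For $\kappa>M_-$ only $h=f$ contributes,
and (\ref{growth}) with $\eta'=\eta_1$ supplies the exponential factor.
\end{proof}

\section{Integral representations}

\subsection{The integral over normalized real modes}

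In our notation, the formula proposed in Ref.~\cite{C} for the Feynman propagator
is
\begin{equation}\label{old}
\hat S_\epsilon=\frac1\pi\int_{-\infty}^\infty ds\;\D(w_s(\eta))\,
\frac{\gamma^0s-\gp}{s^2-p^2+i\epsilon}\,\D(w_s(\eta'))^*\,,
\end{equation}
where $w_s$ are solutions of (\ref{sys}) with $|w_s|=1$. The retarded and advanced
versions have the denominators $(s\pm i\epsilon)^2-p^2$. We smear these
expressions with test functions of $\eta$ and of $\eta'$. The $s$-integral then
converges absolutely, by Appendix A.

\begin{theorem}\label{T1}
Let $m>0$, let $a$ be arbitrary, and let $w_s$, $s\in{\mathbb R}$, be any
measurable family of solutions with $|w_s|\le1$. For no $p>0$ does (\ref{old})
converge to a Green function as $\epsilon\to0$. The same is true of the retarded
and advanced versions.
\end{theorem}

\begin{proof}
Let $G_\epsilon=\hat S_\epsilon\gamma^0$. The functions $w_s$ and $\sigma_3w_s$
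solve (\ref{sys}) with the momenta $s$ and $-s$. Using (\ref{id}) we find
\[
\sigma_1(i\partial_\eta-H_p)G_\epsilon=\frac1{2\pi}\int ds\,
\frac{s^2-p^2}{s^2-p^2+i\epsilon}
\big[w_s(\eta)w_s(\eta')^\dagger-\sigma_3w_s(\eta)w_s(\eta')^\dagger\sigma_3\big]\,.
\]
For each of the three denominators, the fraction has modulus at most one and tends
to one almost everywhere.

Suppose that the left-hand side tends to $\sigma_1\delta(\eta-\eta')$. Fix
$\eta_0$ and smear in both times with $\psi=b_\delta e_+$, where $b_\delta\ge0$ is
smooth, has unit integral and is supported in $|\eta-\eta_0|\le\delta$. Put
\[
\Psi(s)=\int U_s(\eta,\eta_0)^\dagger\psi(\eta)\,d\eta\,.
\]
This function is square integrable by Appendix A, so dominated convergence gives
\[
2\pi\int b_\delta^2\,d\eta
=\int ds\,\Big(|w_s(\eta_0)^\dagger\Psi(s)|^2
-|w_s(\eta_0)^\dagger\sigma_3\Psi(-s)|^2\Big)\,.
\]
In Appendix A we also show that
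\begin{equation}\label{planch}
\int|\Psi(s)|^2ds=2\pi\int b_\delta^2\,d\eta+O(\delta)\,.
\end{equation}
Subtracting, we obtain
\[
\int ds\,\big(|\Psi(s)|^2-|w_s(\eta_0)^\dagger\Psi(s)|^2\big)\le O(\delta)\,.
\]
The integrand is non-negative, and $\Psi(s)\to e_+$ as $\delta\to0$. By Fatou's
lemma, $|w_s(\eta_0)^\dagger e_+|=1$ for almost every $s$.

Letting $\eta_0$ run over a countable dense set, we conclude that for almost every
$s$ the solution $w_s$ is a non-zero multiple of $e_+$ at all times. Thus
$\chi\equiv0$ and $\phi\neq0$, which contradicts (\ref{chiral}) since $M>0$.
\end{proof}

For $m=0$ the last step gives no contradiction, and the massless results of
Ref.~\cite{C} are not affected.

\subsection{Expanding universes}\label{S42}

For $s>0$, let $u_s$ be a normalized solution orthogonal to $f_s$, that is, the in
mode of positive frequency. We choose its phase so that the Bogoliubov coefficient
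\[
\alpha_s=u_s^\dagger\hat g_s=|\det(\hat f_s,\hat g_s)|
\]
is positive. Lemma \ref{L3} says that $1\le1/\alpha_s\le\sqrt2$. The modes that we
need lie halfway between the in and out ones,
\begin{equation}\label{mid}
w_s=\frac{u_s+\hat g_s}{\sqrt{2+2\alpha_s}}\,,\qquad
w_{-s}=\sigma_1w_s^*\,,\qquad \alpha_{-s}=\alpha_s\qquad(s>0)\,.
\end{equation}
They are normalized solutions of (\ref{sys}) and obey the charge conjugation rule
of Ref.~\cite{C}. Their common phase drops out below.

\begin{theorem}\label{T2}
On any expanding spatially flat FLRW spacetime, for $m>0$, $p>0$ and
$\eta\ne\eta'$,
\begin{equation}\label{main}
\begin{split}
\hat S_{\rm io}={}&\frac1\pi\int_{-\infty}^\infty\frac{ds}{\alpha_s}\;
\D(w_s(\eta))\,\frac{\gamma^0s-\gp}{s^2-p^2+i\epsilon}\,\D(w_s(\eta'))^*\\
&-\frac1\pi\int_0^{M_+}\!d\kappa\sum_{h=f,g}\varrho_h(\kappa)\,
\D(h_{-i\kappa}(\eta))\,\frac{\kappa+i\gamma^0\gp}{\kappa^2+p^2}\,
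\D(h_{-i\kappa}(\eta'))^*\,.
\end{split}
\end{equation}
The first integral means $\lim_{\epsilon\to0}\lim_{R\to\infty}\int_{-R}^R$, and both
limits hold with bounded convergence on compact sets of $(\eta,\eta')$. The second
integral converges absolutely, with an exponentially decreasing integrand and the
non-negative densities (\ref{rho}).
\end{theorem}

\begin{proof}
{\em Extension to the four quadrants.} Define
\[
{\cal P}(s)=P_s\quad(s\in Q)\,,\qquad
{\cal P}(s)=1-P_{s^*}^\dagger\quad(s^*\in Q)\,,\qquad
{\cal P}(-s)=\sigma_3{\cal P}(s)\sigma_3\,,
\]
and
\[
{\cal G}(s)=-iU_s(\eta,\eta')\,[{\cal P}(s;\eta')-\theta(\eta'-\eta)]\,.
\]
By (\ref{sym}), ${\cal G}(s)=G_{s^*}(\eta',\eta)^\dagger$ in the first quadrant, and
${\cal G}(-s)=\sigma_3{\cal G}(s)\sigma_3$. So ${\cal G}$ is holomorphic and
satisfies the second bound (\ref{bound}) in each open quadrant. It has continuous
boundary values except at finitely many points.

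{\em The jumps.} The step function multiplies an entire function of $s$, and
therefore cancels in the jumps across the axes. For $s>0$ and $\kappa>0$,
\begin{align*}
{\cal G}(s+i0)-{\cal G}(s-i0)&=iN_s\,,&
N_s&=U_s(\eta,\eta')\,(P+P^\dagger-1)\,,\\
{\cal G}(-i\kappa+0)-{\cal G}(-i\kappa-0)&=-iY_\kappa\,,&
Y_\kappa&=U_{-i\kappa}(\eta,\eta')\,(P+\sigma_3P^\dagger\sigma_3-1)\,,
\end{align*}
where $P$ is taken at the corresponding momentum and at the time $\eta'$.

On the real axis $P=\hat gu^\dagger/\alpha$. The vectors $\hat g\pm u$ are
orthogonal and have the squared norms $2\pm2\alpha$. The unit solution
$w_s^\perp=\sigma_3w_{-s}$ is orthogonal to $w_s$. Therefore
\[
P+P^\dagger=\frac{(\hat g+u)(\hat g+u)^\dagger-(\hat g-u)(\hat g-u)^\dagger}{2\alpha}
=\frac{(1+\alpha)ww^\dagger-(1-\alpha)w^\perp w^{\perp\dagger}}{\alpha}\,,
\]
which gives
\begin{equation}\label{N}
N_s=\frac1{\alpha_s}\big[w_s(\eta)w_s(\eta')^\dagger
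-\sigma_3w_{-s}(\eta)w_{-s}(\eta')^\dagger\sigma_3\big]\,.
\end{equation}

On the imaginary axis we use $\tilde w\sigma_3\tilde w^\dagger=-n(w)$ to write
\[
(P+\sigma_3P^\dagger\sigma_3-1)\sigma_3
=P\sigma_3P^\dagger-(1-P)\sigma_3(1-P)^\dagger
=\frac{n(g)ff^\dagger-n(f)gg^\dagger}{|\Delta|^2}\,.
\]
Hence
\begin{equation}\label{Y}
Y_\kappa\sigma_3=\sum_{h=f,g}\varrho_h(\kappa)\,
h_{-i\kappa}(\eta)\,h_{-i\kappa}(\eta')^\dagger\,.
\end{equation}

{\em Cauchy's formula.} Take first $p\in Q$ and $R>2|p|$. Integrate
${\cal G}(s)/[2\pi i(s-p)]$ around each of the four quarter discs of radius $R$.
The sum of the four integrals is $G_p$. By (\ref{bound}), the arcs contribute at
most
\[
C\int_0^{\pi/2}e^{-\frac12R|\eta-\eta'|\sin\varphi}\,d\varphi
\le\frac{C'}{1+R|\eta-\eta'|}\,.
\]
The jumps on the two remaining half-axes follow from
${\cal G}(-s)=\sigma_3{\cal G}(s)\sigma_3$. Up to the above error we thus have
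\begin{equation}\label{cauchy}
G_p=\frac1{2\pi}\int_0^Rds\Big[\frac{N_s}{s-p}+\frac{\sigma_3N_s\sigma_3}{s+p}\Big]
-\frac1{2\pi}\int_0^Rd\kappa\Big[\frac{Y_\kappa}{\kappa-ip}
+\frac{\sigma_3Y_\kappa\sigma_3}{\kappa+ip}\Big]\,.
\end{equation}

Insert (\ref{N}) and change $s\to-s$ in the terms containing $w_{-s}$. By
(\ref{id}), the first integral becomes
\[
\frac1\pi\int_{-R}^R\frac{ds}{\alpha_s}\,\D(w_s(\eta))\,
\frac{s+p\sigma_1}{s^2-p^2}\,\D(w_s(\eta'))^*\,.
\]
For the second one, use (\ref{Y}) and apply (\ref{id}) with $(\kappa,ip)$ in place
of $(s,p)$. Multiplied on the right by $\sigma_3$, it becomes
\[
-\frac1\pi\int_0^Rd\kappa\sum_{h=f,g}\varrho_h\,\D(h_{-i\kappa}(\eta))\,
\frac{\kappa+ip\sigma_1}{\kappa^2+p^2}\,\D(h_{-i\kappa}(\eta'))^*\,.
\]
By Lemma \ref{L4}, this converges absolutely as $R\to\infty$ and its integrand
vanishes for $\kappa>M_+$. The first integral then converges boundedly for
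$\eta\neq\eta'$.

{\em Real momenta.} For $p>0$, apply the result to
$p_\epsilon=\sqrt{p^2-i\epsilon}\in Q$. As $\epsilon\to0$, $G_{p_\epsilon}$ tends
boundedly to $G_p$. The second integral converges by dominated convergence, so the
first one converges as well. Replacing $p_\epsilon$ by $p$ in its numerator only
multiplies its off-diagonal entries by $p/p_\epsilon\to1$. Multiplying on the right
by $\sigma_3$ and using (\ref{dict}), we arrive at (\ref{main}).
\end{proof}

Thus (\ref{old}) becomes exact after three changes: the modes are those of
(\ref{mid}), the measure is $ds/\alpha_s$, and the imaginary momenta are added. The
physical momentum still occurs only in the two rational kernels. Because the
convergence is bounded, (\ref{main}) may be integrated over compact time regions
which contain the diagonal $\eta=\eta'$.

The retarded, advanced and state-dependent Feynman propagators now follow from
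(\ref{diff}) with $\Pi'=P_p$. For instance, the Feynman propagator of the in
vacuum, $\Pi=u_pu_p^\dagger$, is
\begin{equation}\label{inin}
\hat S_{\rm in}=\hat S_{\rm io}
+i\,\D\Big(\frac{\hat g_p(\eta)}{\alpha_p}-u_p(\eta)\Big)
\Big(\gamma^0-\frac{\gp}{p}\Big)\D(u_p(\eta))^*\Big|_{\eta\to\eta'\ {\rm in}\ u_p^*}\,,
\end{equation}
that is, the last factor is $\D(u_p(\eta'))^*$. Contracting universes reduce to
expanding ones by the reflection $w(\eta)\to\sigma_2w(-\eta)$, under which
$G(\eta,\eta')\to-\sigma_2G(-\eta,-\eta')\sigma_2$.

\subsection{Bounded scale factors}

Without monotonicity, Lemma \ref{L2} is not available. We then keep the contour
away from the real axis and represent the advanced propagator.

\begin{theorem}\label{T3}
Let $M\le M_0$ on $(\eta_-,\eta_+)$, and let $c>M_0$. There are solutions $f_s,g_s$
of (\ref{sys}), holomorphic in a neighbourhood of the half-plane $\im s\le-c$ and
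with $\Delta_s=\det(f_s,g_s)\ne0$, such that for $p>0$ and $\eta\ne\eta'$
\begin{equation}\label{adv}
\hat S_A=\frac1\pi\int_{-\infty-ic}^{\infty-ic}\frac{ds}{\Delta_s}\;\D(g_s(\eta))\,
\frac{\gamma^0s-\gp}{s^2-p^2}\,\D\big(\tilde f_s(\eta')^T\big)\,.
\end{equation}
The integral is the limit of its symmetric truncations.
\end{theorem}

\begin{proof}
Choose $c'\in(M_0,c)$ and $r_0<1$ with $M_0(1+r_0^2)<2c'r_0$, and let
$\im s<-c'$. By (\ref{chiral}), the ratio $\zeta=\chi/\phi$ obeys
\[
\dot\zeta=2is\zeta-iM(1-\zeta^2)\,.
\]
On the circle $|\zeta|=r_0$ this gives
$\partial_\eta|\zeta|\ge2c'r_0-M_0(1+r_0^2)>0$. So the condition
$|\chi|\le r_0|\phi|$ is preserved backward in time. In the same way,
$|\phi|\le r_0|\chi|$ is preserved forward in time.

Impose $\chi=0$ at a sequence of times tending to $\eta_+$, and $\phi=0$ at a
sequence tending to $\eta_-$. At a fixed reference time the two ratios are
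holomorphic in $s$ and bounded by $r_0$. Montel's theorem yields holomorphic limit
solutions $g_s$ and $f_s$ which satisfy the respective conditions at all times.

For these solutions $|\det(\hat f_s,\hat g_s)|\ge(1-r_0^2)/(1+r_0^2)$. For $f_s$ we
also have $\partial_\eta\ln|\chi|\ge|\im s|-M_0$. The function $G_s$ defined by
(\ref{P}) therefore satisfies
\[
\|G_s\|\le Ce^{-(|\im s|-M_0)|\eta-\eta'|}\,.
\]
Let $\Gamma$ be the line $\im s=-c$. Closing it downward, we obtain
\[
\int_\Gamma ds\Big[\frac{G_s}{s-p}+\frac{\sigma_3G_s\sigma_3}{s+p}\Big]=0\,.
\]

Now write
\[
G_s=G_s^A-\frac{i}{\Delta_s}\,g_s(\eta)\tilde f_s(\eta')\,,\qquad
G^A_s=i\theta(\eta'-\eta)U_s(\eta,\eta')\,.
\]
The function $G_s^A$ is entire, is bounded in the strip $|\im s|\le c$ by
(\ref{norm}), and satisfies $\sigma_3G_s^A\sigma_3=G^A_{-s}$. Its contribution is
thus the integral of $G_s^A/(s-p)$ around the strip, which equals $2\pi iG_p^A$.
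Applying (\ref{id}) to the remaining term gives (\ref{adv}).
\end{proof}

The other propagators again follow from (\ref{diff}). For a spatially flat metric,
the null energy condition says that $\ln a$ is a concave function of the proper
time. Then $a$ is either monotonic or bounded, so Theorems \ref{T2} and \ref{T3}
together cover all these spacetimes globally. For a completely arbitrary scale
factor, Theorem \ref{T3} applies on every time interval on which $a$ is bounded.

\section{Classical examples}

The Bessel function identities used here are collected in Appendix B.

\subsection{Minkowski spacetime}

The case $a=1$ is excluded from Theorem \ref{T2}, but (\ref{main}) can be checked
directly. We have $g_s=e^{-iE\eta}v_+$, $f_s=e^{iE\eta}v_-$, $\Delta_s=-1$ and
$\alpha_s=1$. For $0<\kappa<m$ the densities are $\varrho_f=\varrho_g=1$.

The first term of (\ref{main}) is then the integral of Ref.~\cite{C}. The
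substitution $p^0={\rm sign}(s)\sqrt{s^2+m^2}$ turns it into the part $|p^0|>m$ of
the usual Fourier integral.

For the second term, put $E=\sqrt{m^2-\kappa^2}$. Equation (\ref{Y}) gives
\[
Y_\kappa=\sum_\pm e^{\mp iE(\eta-\eta')}\,\frac{\pm E+m\sigma_3-i\kappa\sigma_1}{2E}\,.
\]
Inserting this in (\ref{cauchy}) and substituting $p^0=\pm E$, we find that the
second term of (\ref{main}) equals
\[
\frac1{2\pi}\int_{-m}^mdp^0\,\frac{\gamma^0p^0-\gp+m}{(p^0)^2-p^2-m^2}\,
e^{-ip^0(\eta-\eta')}\,.
\]
The two terms add up to the standard Feynman propagator.

In Ref.~\cite{C} the segment $|p^0|<m$ is discarded because it contains no poles.
Its contribution is not zero, however. At $\eta=\eta'$, a quarter of its trace is
\[
-\frac{m}{2\pi E_p}\ln\frac{E_p+m}{E_p-m}\,,\qquad E_p=\sqrt{p^2+m^2}\,.
\]

\subsection{de Sitter expanding universe}

Here $a=-1/(\omega\eta)$ with $\eta<0$, so $M_-=0$ and $M_+=\infty$. Denote
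$\mu=m/\omega$, $\nu_\pm=\frac12\pm i\mu$ and $z=-is\eta$. The system (\ref{sys})
reads $(\partial_z\mp i\mu/z)w^\pm=w^\mp$. The solutions of Lemma \ref{L1} are
\[
f_s=\sqrt z\begin{pmatrix}K_{\nu_-}(z)\\-K_{\nu_+}(z)\end{pmatrix},\qquad
g_s=\sqrt z\begin{pmatrix}I_{-\nu_-}(z)\\I_{\nu_+}(z)\end{pmatrix},\qquad
\Delta_s=1\,.
\]
As $\eta\to0$, we have $g_s\simeq\sqrt2\,(z/2)^{i\mu}\,(1,0)^T/\Gamma(\nu_+)$. For
$s>0$ this gives $|g_s|^2=2e^{-\pi\mu}\cosh(\pi\mu)/\pi$, while the limit
$\eta\to-\infty$ gives $|f_s|^2=\pi$. For $s=-i\kappa$ the variable $z$ is real and
$n(g_s)=2\cosh(\pi\mu)/\pi$. Consequently,
\[
\frac1{\alpha_s}=\sqrt{1+e^{-2\pi\mu}}\,,\qquad
\varrho_f=\frac2\pi\cosh\pi\mu\,,\qquad \varrho_g=0\,.
\]
With ${\sf K}(z)=\pi_+K_{\nu_-}(z)-\pi_-K_{\nu_+}(z)$, the second term of
(\ref{main}) is
\[
-\frac{2\cosh\pi\mu}{\pi^2}\sqrt{\eta\eta'}\int_0^\infty\kappa\,d\kappa\;
{\sf K}(-\kappa\eta)\,\frac{\kappa+i\gamma^0\gp}{\kappa^2+p^2}\,{\sf K}(-\kappa\eta')^*\,.
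\]
The in vacuum is the Bunch-Davies one. Its propagator is given by (\ref{inin}),
which replaces the formula of Ref.~\cite{CdS}.

\subsection{A Milne-type spacetime}

Let $a=\omega t$, where $t>0$ is the proper time. Again $M_-=0$ and $M_+=\infty$.
With $\tau=mt$ and $k=is/\omega$, the system (\ref{chiral}) becomes
\[
(\partial_\tau+k/\tau)\phi=-i\chi\,,\qquad(\partial_\tau-k/\tau)\chi=-i\phi\,.
\]
The in mode of negative frequency is
\[
f_s^\pm=\sqrt{\frac\tau2}\,\big[J_{k+\frac12}(\tau)\pm iJ_{k-\frac12}(\tau)\big]\,,
\]
and $g_s$ is obtained by replacing $J$ with the Hankel function $H^{(2)}$.

Normalize $g_s\simeq e^{-i\tau}(1,0)^T$ for $\tau\to\infty$. In the same limit
$f_s^\pm\simeq\pm i\pi^{-1/2}e^{\mp i(\tau-\pi k/2)}$, so that
$|\Delta_s|^2=|e^{-i\pi k/2}|^2/\pi$. For $s>0$, the limit $\tau\to0$ gives
$|f_s|^2=2\cosh(\pi s/\omega)/\pi$. Hence
\[
\frac1{\alpha_s}=\sqrt{1+e^{-2\pi|s|/\omega}}\,,\qquad \varrho_f=\pi\,,\qquad
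\varrho_g=0\,.
\]
The second term of (\ref{main}) is in this case an integral over the real order of
ordinary Bessel functions.

\section{Concluding remarks}

A factorized representation of the massive Dirac propagators with the flat massless
kernel exists on every expanding FLRW spacetime, although not in the form proposed
in Refs.~\cite{CdS,C}. Particle creation enters through the weight $1/\alpha_s$.
The mass gap enters through the imaginary momenta $\kappa<ma(\eta_+)$, for which
the frequency $E$ is real at late times. Neither weight depends on ${\bf p}$.

The proofs use only the system (\ref{sys}). They therefore apply, mode by mode,
to curved spatial sections as well, with $p$ replaced by a positive spectral value
of the spatial Dirac operator.

Some limitations should be kept in mind. The pure form (\ref{main}) represents the
in-out propagator, while a fixed state requires the additional on-shell term
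(\ref{diff}). Scale factors that are both unbounded and non-monotonic are covered
only on the intervals where they are bounded. Finally, we have not addressed
renormalization or the convergence of vertex integrals at the ends of the time
interval.

\appendix

\section{Fourier form of the evolution matrix}

Let $\eta$ and $\eta_0$ lie in a compact interval on which $M\le M_0$, and put
$d=|\eta-\eta_0|$. Expand $U_s(\eta,\eta_0)$ in the Dyson series in $M\sigma_3$.
Since $\sigma_1e_\pm=\pm e_\pm$ and $\sigma_3e_\pm=e_\mp$, the term of order
$j\ge1$ maps $e_\pm$ to
\[
(-i)^j\,\sigma_3^je_\pm\int d\eta_1\cdots d\eta_j\,M(\eta_1)\cdots M(\eta_j)\,e^{-isx}\,.
\]
The times are ordered between $\eta_0$ and $\eta$, and
$x=\pm[(\eta_1-\eta_0)-(\eta_2-\eta_1)+\cdots]$ is the alternating sum of the $j+1$
time increments.

We have $|x|\le d$ and $|\partial x/\partial\eta_1|=2$. Using $x$ instead of
$\eta_1$ as an integration variable, we see that this term is the Fourier transform
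of a function bounded by $M_0^jd^{j-1}/(j-1)!$. Summing the series gives the usual
transformation operator,
\[
U_s(\eta,\eta_0)=e^{-is\sigma_1(\eta-\eta_0)}+\int_{-d}^dL(\eta,x)\,e^{-isx}dx\,.
\]
Here $L=O(1)$. Moreover, $e_+^\dagger Le_+=O(d)$, since only the even orders
contribute to this element.

For any test function $\psi$, the function
$\Psi(s)=\int U_s(\eta,\eta_0)^\dagger\psi\,d\eta$ is therefore the Fourier transform
of a bounded function of compact support, and so it is square integrable. For
$\psi=b_\delta e_+$ we have
\[
\Psi(s)=\int e^{isx}\big[b_\delta(\eta_0+x)e_++l(x)\big]dx\,,
\]
where $l$ is supported in $|x|\le\delta$, $l=O(1)$ and $e_+^\dagger l=O(\delta)$.
Since $b_\delta$ has unit integral, Plancherel's theorem gives (\ref{planch}).

\section{Bessel functions}

We use the following relations from Ref.~\cite{NIST}, Chapters 5 and 10:
\begin{gather*}
(\partial_z\pm\nu/z)K_\nu=-K_{\nu\mp1}\,,\qquad
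(\partial_z\pm\nu/z)I_\nu=I_{\nu\mp1}\,,\qquad K_{-\nu}=K_\nu\,,\\
(\partial_z\pm\nu/z)J_\nu=\pm J_{\nu\mp1}\,,\qquad
K_\nu I_{\nu+1}+K_{\nu+1}I_\nu=\frac1z\,,\qquad
|\Gamma(\tfrac12+i\mu)|^2=\frac{\pi}{\cosh\pi\mu}\,.
\end{gather*}
The function $H^{(2)}_\nu$ obeys the same recurrences as $J_\nu$. For $z\to0$, both
$I_\nu$ and $J_\nu$ behave as $(z/2)^\nu/\Gamma(\nu+1)$. For large arguments,
$K_\nu(z)\simeq\sqrt{\pi/2z}\,e^{-z}$ in the closed right half-plane. For large
real $\tau$, with $\vartheta=\tau-\pi\nu/2-\pi/4$,
\[
J_\nu(\tau)\simeq\sqrt{\frac{2}{\pi\tau}}\,\cos\vartheta\,,\qquad
H_\nu^{(2)}(\tau)\simeq\sqrt{\frac{2}{\pi\tau}}\,e^{-i\vartheta}\,.
\]

\end{document}
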